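\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Degenerate SDEs with H\"older drift: a short proof]
{A short proof of strong well-posedness for degenerate stochastic
differential equations with H\"older drift}
\author{Claude}
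\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chaudru de Raynal's theorem on strong existence and
uniqueness for degenerate systems of Kolmogorov type whose drift is H\"older
continuous, with exponent greater than $2/3$ in the degenerate variable. The
assumptions are unchanged: the noise is multiplicative, and both components of
the drift may be nonlinear and unbounded. The proof rests on two first order
estimates for the mollified equation, one for the gradient of the semigroup and
one for the Jacobian of the flow. Each implies the other, with a gain in small
time. No Zvonkin transform, parametrix or density estimate is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and an integer $d\ge1$. We study on $[0,T]$ the system
\begin{equation}\label{sys}
\begin{cases}
\dd X^1_t=F_1(t,X^1_t,X^2_t)\dd t+\sigma(t,X^1_t,X^2_t)\dd W_t, & X^1_0=x_1\in\R^d,\\
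\dd X^2_t=F_2(t,X^1_t,X^2_t)\dd t, & X^2_0=x_2\in\R^d.
\end{cases}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion for a filtration $(\cF_t)$
satisfying the usual conditions, $F_1$ and $F_2$ take values in $\R^d$, and
$\sigma$ takes values in the $d\times d$ matrices. The noise reaches $X^2$ only
through $F_2$. A solution is a continuous adapted process satisfying
\eqref{sys}. It is strong if it is adapted to the augmented filtration of $W$.
Strong uniqueness means that two solutions with the same noise and the same
starting point are indistinguishable.

For non-degenerate additive noise, strong well-posedness with an irregular drift
goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}; Krylov and R\"ockner
\cite{KR} extended it to integrable drifts. The method is to remove the drift by
a change of variables $\mathbf u$ which solves a Kolmogorov equation. The
gradient of $\mathbf u$ enters the new diffusion coefficient, so one has to
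control second derivatives of $\mathbf u$.

For \eqref{sys}, Chaudru de Raynal \cite{CdR} proved strong well-posedness when
the drift is H\"older continuous with exponent greater than $2/3$ in $x_2$, under
a weak H\"ormander condition. He bounds $D_{x_1}^2\mathbf u$ and
$D_{x_1}D_{x_2}\mathbf u$ by a parametrix expansion around a frozen Gaussian
system. We know of two other proofs at this level of generality, and both give
more general theorems. Wang and Zhang \cite{WZ} treat H\"older--Dini drifts, by
freezing the coefficients and describing moduli of continuity through the heat
semigroup. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} treat longer chains,
by a parametrix and Besov duality. In the kinetic case $F_2=x_1$, Sobolev drifts
are covered by \cite{FFPV,Zh}, and for additive noise Chen and Hao \cite{CH}
recently went below the exponent $2/3$. All these works use the change of
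variables and second order estimates for it.

In this paper we prove the theorem of \cite{CdR}, under its original assumptions,
by estimating first derivatives only. We never compare \eqref{sys} with a
Gaussian system. The only outside input is the textbook theory of equations with
Lipschitz or smooth coefficients. The solution is obtained as the limit of a
Cauchy sequence, so weak existence and the Yamada--Watanabe theorem are not
needed either.

Several ingredients come from earlier work. Estimating the time integral of the
drift directly is the approach of Davie \cite{Da} and of Catellier and Gubinelli
\cite{CG}. We do so with an elementary case of L\^e's stochastic sewing lemma
\cite{Le}. For additive Gaussian noise, proofs of uniqueness that avoid the change
of variables are found in \cite{Le,Ge,ABGS,LYL}. The papers \cite{ABGS,LYL} also
split the drift into a Lipschitz part and a small bounded part, as we do. Passing
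from the Jacobian of the flow to the gradient of the semigroup is the idea behind
the Bismut--Elworthy--Li formula \cite{EL}; see \cite{GW} for a degenerate
version. Our form of this step is a perturbation of the reverse Poincar\'e
inequality for the Kolmogorov diffusion \cite{BGM}. What appears to be new is to
prove the gradient bound for the nonlinear semigroup from the very stability
estimate that it implies.

\subsection{Organization of this paper}
The rest of this section states the theorem and reduces it to a stability
estimate for smooth coefficients, Proposition \ref{stab}. Section \ref{heur}
explains the mechanism and the exponent $2/3$ on Kolmogorov's example. Section
\ref{tools} collects the tools, and Section \ref{proof} proves Proposition
\ref{stab}.

\subsection{Notations}
We write $x=(x_1,x_2)$, $F=(F_1,F_2)$ and $B=(\Id,0)^*$, so that \eqref{sys} reads
\begin{equation}\label{X}
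\dd X_t=F(t,X_t)\dd t+B\sigma(t,X_t)\dd W_t .
\end{equation}
The derivatives in $x$, $x_1$ and $x_2$ are $D$, $D_1$ and $D_2$. Gradients are
row vectors, and matrices carry the operator norm $|\cdot|$. We put
$\|U\|_2=(\E|U|^2)^{1/2}$, and $\|\cdot\|_\infty$ is the supremum norm. All times
belong to $[0,T]$. The \emph{known parameters} are $d$, $T$ and the data in
\textbf{(H)} below. Unless stated otherwise, $C$ depends only on them, and it may
change from line to line.

\subsection{Main result}
\textbf{Assumptions (H).} The coefficients are continuous in time, and the
following conditions hold for all $t$, $x$ and $y$.
\begin{description}
\item[(H1)] For some $\beta_1^1\in(0,1)$ and $\beta_1^2,\beta_2^2\in(2/3,1)$,
\begin{align*}
|F_1(t,x)-F_1(t,y)|&\le C_1\big(|x_1-y_1|^{\beta_1^1}+|x_2-y_2|^{\beta_1^2}\big),\\
|F_2(t,x)-F_2(t,y)|&\le C_2\big(|x_1-y_1|+|x_2-y_2|^{\beta_2^2}\big),\\
|\sigma(t,x)-\sigma(t,y)|&\le C_\sigma\big(|x_1-y_1|+|x_2-y_2|\big).
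\end{align*}
\item[(H2)] $\Lambda^{-1}\Id\le\sigma\sigma^*(t,x)\le\Lambda\,\Id$ for some
$\Lambda>1$.
\item[(H3-a)] $F_2$ is continuously differentiable in $x_1$ and, for some
$\alpha^1\in(0,1)$,
\[
|D_1F_2(t,x_1,x_2)-D_1F_2(t,y_1,x_2)|\le\bar C_2|x_1-y_1|^{\alpha^1}.
\]
\item[(H3-b)] $D_1F_2(t,x)\in\cE$, where $\cE$ is a closed convex set of
$d\times d$ matrices, all of which are invertible.
\end{description}

\begin{remark}
These are the assumptions of \cite{CdR}; the convexity condition comes from
\cite{DM}. Since $|D_1F_2|\le C_2$, we may intersect $\cE$ with the closed ball of
radius $C_2$. From now on $\cE$ is therefore compact, and
\begin{equation}\label{inv}
|\Gamma|\le C_2,\qquad|\Gamma^{-1}|\le C\qquad\text{for all }\Gamma\in\cE .
\end{equation}
\end{remark}

\begin{theorem}[Chaudru de Raynal \cite{CdR}]\label{main}
Assume \textbf{\upshape(H)}. For every $T>0$ and every starting point,
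\eqref{sys} has a strong solution, and strong uniqueness holds.
\end{theorem}

\subsection{Strategy of proof}
Suppose that the coefficients are smooth. Let $P_{s,t}$ be the transition
operators and $J_{s,t}$ the Jacobian of the flow. Consider, for small $t-s$, the
two estimates
\[
|DP_{s,t}F(t,\cdot)|\lesssim(t-s)^{-1/2+\eps},\qquad\qquad
\|J_{s,t}-\Id\|_2\lesssim(t-s)^{1/2}.
\]
The first says that, in conditional expectation, the integrated drift is
Lipschitz with constant $(t-s)^{1/2+\eps}$. Because $1/2+\eps>1/2$, the same is
then true in $L^2$. This gives stability of solutions, and in particular the
second estimate.

Conversely, the second estimate, the chain rule and It\^o's isometry give the
first one, with a larger $\eps$. The gain absorbs all constants in small time.
Both estimates therefore hold on a time scale which does not depend on the
smoothness of the coefficients.

\subsection{Stability results}
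Throughout the paper we set
\[
\beta=\min\{\beta_1^2,\beta_2^2\},\qquad
\gamma=\tfrac12\min\{\beta_1^1,\ \alpha^1/3,\ 3\beta-2\}\in(0,\tfrac16),\qquad
\omega(\rho)=\rho^{2\gamma}+\rho .
\]
We say that a function $\phi$ on $\R^{2d}$ \emph{has modulus} $K\omega$ if
$|\phi(x)-\phi(y)|\le K\omega(|x-y|)$ for all $x,y$. Since
$\rho^\theta\le\omega(\rho)$ for $\theta\in[2\gamma,1]$, the function $F(t,\cdot)$
has modulus $C\omega$.

\medskip
\noindent\textbf{Assumptions (HR).} \textbf{(H)} holds, $F$ and $\sigma$ are
smooth in $x$, and each of their space derivatives of order at least one is
bounded and continuous in $(t,x)$.

\medskip
\noindent\textbf{The mollifying procedure.} Let $F^n$ and $\sigma^n$ be the
convolutions in $x$ of $F$ and $\sigma$ with a smooth probability density
supported in the ball of radius $1/n$. Then
\[
\eps_n:=\|F^n-F\|_\infty\to0,\qquad\|\sigma^n-\sigma\|_\infty\to0 .
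\]
Convolution preserves \textbf{(H1)} and \textbf{(H3-a)}. It preserves
\textbf{(H3-b)} because $\cE$ is closed and convex. By uniform convergence,
$\sigma^m$ satisfies \textbf{(H2)} with $2\Lambda$ in place of $\Lambda$ for all
large $m$. For such $m$ and all $n$, the pair $(F^n,\sigma^m)$ thus satisfies
\textbf{(HR)} with the same known parameters.

\medskip
\noindent\textbf{The regularized system.} Given a bounded progressively
measurable process $g$ with values in $\R^{2d}$, we compare \eqref{X} with
\begin{equation}\label{Y}
\dd Y_t=\big(F(t,Y_t)+g_t\big)\dd t+B\sigma(t,Y_t)\dd W_t .
\end{equation}

\begin{proposition}\label{stab}
Assume \textbf{\upshape(HR)}. If $X$ and $Y$ solve \eqref{X} and \eqref{Y} with
square integrable initial values, then
\[
\sup_{t\le T}\|Y_t-X_t\|_2\le C\big(\|Y_0-X_0\|_2+\|g\|_\infty\big),
\]
where $C$ depends only on the known parameters.
\end{proposition}

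\subsection{Proof of Theorem \ref{main}}
Let $X^n$ be the strong solution, started at $x$, of the equation with Lipschitz
coefficients $(F^n,\sigma)$. Let $Y$ solve \eqref{Y} with the coefficients
$(F^n,\sigma)$ and $Y_0=x$. Then
\begin{equation}\label{comp}
\sup_{t\le T}\|Y_t-X^n_t\|_2\le C\|g\|_\infty,\qquad\text{with $C$ independent of $n$.}
\end{equation}
Indeed, replace $\sigma$ by $\sigma^m$ in both equations, keeping the same process
$g$, and apply Proposition \ref{stab}. For fixed $n$ the coefficients are
Lipschitz uniformly in $m$. By Gronwall's lemma, the new solutions converge to
$X^n_t$ and $Y_t$ in $L^2$ as $m\to\infty$.

\emph{Uniqueness.} Any solution $Y$ of \eqref{sys} satisfies \eqref{comp} with
$g_t=(F-F^n)(t,Y_t)$, and $\|g\|_\infty\le\eps_n$. Hence $Y_t=\lim_nX^n_t$ in
$L^2$. Two solutions thus agree almost surely at each time, and by continuity
they are indistinguishable.

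\emph{Existence.} Taking $Y=X^k$ and $g_t=(F^k-F^n)(t,X^k_t)$ in \eqref{comp}, we
get $\sup_t\|X^k_t-X^n_t\|_2\le\eta:=C(\eps_k+\eps_n)$. By Jensen's inequality,
\[
\|F^k(t,X^k_t)-F^n(t,X^n_t)\|_2+\|\sigma(t,X^k_t)-\sigma(t,X^n_t)\|_2
\le\eps_k+\eps_n+C\omega(\eta).
\]
The equations and Doob's inequality now show that $(X^n)$ is a Cauchy sequence in
$L^2(\Omega;C([0,T];\R^{2d}))$. Its limit is continuous and adapted to the
augmented filtration of $W$. The same bounds allow us to pass to the limit in
both integrals, so the limit solves \eqref{sys}.\qed

\section{The linear and Brownian heuristic}\label{heur}

This section is a guide and is not used in the proof. Consider Kolmogorov's
example $\dd X^1=\dd W$, $\dd X^2=\Gamma X^1\dd t$, with $\Gamma$ invertible,
started at $x$ at time $s$. Let $u(r,\cdot)=P_{r,t}f$ and $h=t-s$, and put
$p_r=D_1u(r,X_r)$ and $q_r=D_2u(r,X_r)$. The Jacobian between times $s$ and $r$ is
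$\left(\begin{smallmatrix}\Id&0\\(r-s)\Gamma&\Id\end{smallmatrix}\right)$, so the
chain rule gives
\[
\E q_r=q_s,\qquad\E p_r=p_s-(r-s)\,q_s\Gamma .
\]
It\^o's isometry gives $\int_s^t\|p_r\|_2^2\dd r=V^2$, where $V^2=\Var f(X_t)$.
The affine function $r\mapsto p_s-(r-s)q_s\Gamma$ is therefore
$O(h^{-1/2}V)$ at two times whose distance is of order $h$. This bounds both of
its coefficients:
\[
|p_s|+h|q_s|\le Ch^{-1/2}V .
\]
This is the reverse Poincar\'e inequality, see \cite{BGM}.

In particular $|q_s|\le Ch^{-3/2}\|f\|_\infty$, while $|q_s|\le\|D_2f\|_\infty$.
If $f$ is $\beta$-H\"older in $x_2$, interpolation gives
$|q_s|\le Ch^{3(\beta-1)/2}$. We need an exponent greater than $-1/2$, which is
the condition $\beta>2/3$.

The computation uses only It\^o's isometry and the shape of the Jacobian. It
extends to \eqref{sys} because the Jacobian keeps this shape, up to errors that
are small in short time.

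\section{Mathematical tools}\label{tools}

From now on \textbf{(HR)} is in force.

\subsection{The smooth flow}
Let $X^{s,x}$ solve \eqref{X} from $x$ at time $s$, and let
$P_{s,t}f(x)=\E f(X^{s,x}_t)$. Let $\cC$ be the space of smooth real functions on
$\R^{2d}$ whose derivatives of order at least one are bounded. We use two
classical facts; see \cite[Chapter II]{Ku} and \cite[Chapter 5]{Fr}.

\begin{description}
\item[(F1)] The map $x\mapsto X^{s,x}_t$ is continuously differentiable and
independent of $\cF_s$, and $X^{s,x}_t=X_t^{r,X^{s,x}_r}$ for $s\le r\le t$. Its
Jacobian $J_{s,t}(x)$ is also its derivative in $L^2$, solves the linearized
equation, and is bounded in $L^2$ uniformly in $s,t,x$.
\item[(F2)] For $f\in\cC$, the function $u(r,x)=P_{r,t}f(x)$ is of class $C^{1,2}$
on $[0,t]\times\R^{2d}$, has a bounded gradient, and solves the backward equation
$\partial_ru+Du\,F+\frac12\mathrm{Tr}(\sigma\sigma^*D_1^2u)=0$. Moreover
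\begin{equation}\label{chain}
Du(s,x)=\E\big[Du(r,X^{s,x}_r)\,J_{s,r}(x)\big],\qquad s\le r\le t .
\end{equation}
\end{description}
The bounds in (F1) and (F2) depend on the derivatives of the coefficients. We use
only that they are finite.

We denote the $d\times d$ blocks of $J$ by $J^{ij}=D_jX^i$. By (F1),
\begin{equation}\label{cocycle}
J_{s,t}(x)=J_{r,t}(X^{s,x}_r)\,J_{s,r}(x).
\end{equation}
If the random field $\Phi$ is independent of $\cF_r$ and $U$ is
$\cF_r$-measurable, conditioning on $\cF_r$ gives
\begin{equation}\label{indep}
\|\Phi(X^{s,x}_r)\,U\|_2\le\sup_y\|\Phi(y)\|_2\ \|U\|_2 .
\end{equation}

Finally, \emph{$D_1F_2(t,\cdot)$ has modulus $C\omega$}. In the variable $x_1$
this follows from \textbf{(H3-a)}. For the variable $x_2$, let
$\rho=|x_2-y_2|>0$. A difference quotient of $F_2$ in $x_1$ with step $\ell$ is
within $\bar C_2\ell^{\alpha^1}$ of the corresponding derivative. With
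$\ell=\rho^{1/3}$ we obtain
\[
|D_1F_2(t,x_1,x_2)-D_1F_2(t,x_1,y_2)|
\le2\bar C_2\,\ell^{\alpha^1}+2C_2\,\rho^{\beta_2^2}/\ell\le C\omega(\rho).
\]

\subsection{Two dyadic lemmas}
The first lemma is the case of the stochastic sewing lemma \cite{Le} that we
need. The second plays the role of the deterministic sewing argument of
\cite{FP}.

\begin{lemma}\label{sew}
Let $\xi$ be a progressively measurable vector-valued process on $[s,t]$, bounded
in $L^2$, and let $A_{a,b}=\int_a^b\xi_r\dd r$. Suppose that, for some $\eps>0$,
\[
\big\|\E[A_{a,b}\mid\cF_a]\big\|_2\le K(b-a)^{1/2+\eps},\qquad s\le a<b\le t .
\]
Then $\|A_{a,b}\|_2\le(2^\eps-1)^{-1}K(b-a)^{1/2+\eps}$ for the same $a,b$.
\end{lemma}

\begin{proof}
Let $\psi(h)=h^{-1/2}\sup_{b-a=h}\|A_{a,b}\|_2$, which tends to $0$ with $h$. If
$b-a=2h$ and $c$ is the midpoint, then
\begin{align*}
\|A_{a,b}\|_2^2&=\|A_{a,c}\|_2^2+\|A_{c,b}\|_2^2
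+2\E\big[A_{a,c}\cdot\E[A_{c,b}\mid\cF_c]\big]\\
&\le2h\big(\psi(h)^2+Kh^\eps\psi(h)\big).
\end{align*}
Hence $\psi(2h)\le\psi(h)+Kh^\eps$, and
$\psi(h)\le K\sum_{k\ge1}(2^{-k}h)^\eps$.
\end{proof}

\begin{lemma}\label{prod}
Let $K,\eps>0$, and let $\psi:(0,\tau]\to[0,\infty)$ satisfy
$\psi(h)\le(1+Kh^\eps)\psi(h/2)$ and $\limsup_{h\to0}\psi(h)\le L$. Then
$\psi(h)\le L\exp\big(Kh^\eps/(1-2^{-\eps})\big)$.
\end{lemma}

\begin{proof}
Iterate the inequality and use $1+z\le e^z$.
\end{proof}

\section{Proof of Proposition \ref{stab}}\label{proof}

\subsection{From intermediate estimates to Proposition \ref{stab}}
For $0<\tau\le\min\{1,T\}$ and $M>0$, consider the properties
\begin{align*}
\mathrm G(\tau):&\qquad\|DP_{s,t}F(t,\cdot)\|_\infty\le(t-s)^{(\gamma-1)/2}
&&\text{whenever }0<t-s\le\tau,\\
\mathrm J(\tau,M):&\qquad\sup_x\|J_{s,t}(x)-\Id\|_2\le M(t-s)^{1/2}
&&\text{whenever }0<t-s\le\tau .
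\end{align*}

\begin{lemma}\label{GtoJ}
There are $\tau_0,M_0>0$, depending only on the known parameters, with the
following property. Assume $\mathrm G(\tau)$ for some $\tau\le\tau_0$, and let
$0<t-s\le\tau$. If $X$ and $Y$ solve \eqref{X} and \eqref{Y} on $[s,t]$ with
$X_s,Y_s\in L^2$, then $Z=Y-X$ satisfies
\begin{equation}\label{incr}
\|Z_t-Z_s\|_2\le M_0(t-s)^{1/2}\big(\|Z_s\|_2+\|g\|_\infty\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{JtoG}
For every $M>0$ there are $\tau_1,C_*>0$, depending only on $M$ and the known
parameters, such that $\mathrm J(\tau,M)$ with $\tau\le\tau_1$ implies
\[
\|DP_{s,t}F(t,\cdot)\|_\infty\le C_*(t-s)^{\gamma-1/2}
\qquad\text{whenever }0<t-s\le\tau .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{stab}]
Put $M_1=\sqrt{2d}\,M_0$ and $M=M_1(2+M_1)$, and take $\tau_1$ and $C_*$ from
Lemma \ref{JtoG} for this $M$. Let
\[
\cT=\min\{1,\ T,\ \tau_0,\ \tau_1,\ C_*^{-2/\gamma}\}.
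\]
This number depends only on the known parameters. We claim that $\mathrm G(\tau)$
implies $\mathrm G(2\tau)$ whenever $2\tau\le\cT$.

Assume $\mathrm G(\tau)$. Apply \eqref{incr} with $g=0$, $X_s=x$ and
$Y_s=x+\lambda e$, where $e$ is one of the $2d$ basis vectors. Dividing by
$\lambda$ and letting $\lambda\downarrow0$ gives $\mathrm J(\tau,M_1)$. If
$t-s\le2\tau$ and $c$ is the midpoint, \eqref{cocycle} gives
\[
J_{s,t}(x)-\Id=\big(J_{c,t}(X^{s,x}_c)-\Id\big)J_{s,c}(x)+\big(J_{s,c}(x)-\Id\big),
\]
so $\mathrm J(2\tau,M)$ follows from \eqref{indep}. Lemma \ref{JtoG} now gives
$\mathrm G(2\tau)$, since $C_*\cT^{\gamma/2}\le1$. This proves the claim.

By \eqref{chain} and (F1), $DP_{s,t}F(t,\cdot)$ is bounded uniformly in $s$ and
$t$, whereas $h^{(\gamma-1)/2}\to\infty$ as $h\to0$. So $\mathrm G(2^{-k}\cT)$
holds for some $k$, which may depend on the smoothness of the coefficients.
Applying the claim $k$ times gives $\mathrm G(\cT)$. By \eqref{incr},
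\[
\|Z_t\|_2+\|g\|_\infty\le(1+M_0)\big(\|Z_s\|_2+\|g\|_\infty\big),
\qquad0\le t-s\le\cT .
\]
It remains to iterate this bound $\lceil T/\cT\rceil$ times.
\end{proof}

\subsection{Intermediate estimates: proofs}

\subsubsection{Proof of Lemma \ref{GtoJ}}
Let $S=\|g\|_\infty+\sup_{r\in[s,t]}\|Z_r\|_2$, which is finite, and let
$\xi_r=F(r,Y_r)-F(r,X_r)$. Fix $s\le a<r\le t$ and put
$u(v,\cdot)=P_{v,r}F(r,\cdot)$. It\^o's formula for $u(v,Y_v)$ and $u(v,X_v)$,
together with the backward equation, gives
\[
\E[\xi_r\mid\cF_a]=u(a,Y_a)-u(a,X_a)
+\E\Big[\int_a^rDu(v,Y_v)\,g_v\dd v\Bigm|\cF_a\Big].
\]
By $\mathrm G(\tau)$,
\[
\big\|\E[\xi_r\mid\cF_a]\big\|_2
\le(r-a)^{(\gamma-1)/2}\|Z_a\|_2+2(r-a)^{(\gamma+1)/2}\|g\|_\infty
\le2S(r-a)^{(\gamma-1)/2}.
\]
Integrating in $r$, we see that Lemma \ref{sew} applies with $K=4S$ and
$\eps=\gamma/2$. Hence $\|\int_s^r\xi_v\dd v\|_2\le CS(r-s)^{(1+\gamma)/2}$. Now
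\[
Z_r-Z_s=\int_s^r(\xi_v+g_v)\dd v
+\int_s^rB\big(\sigma(v,Y_v)-\sigma(v,X_v)\big)\dd W_v ,
\]
and $\sigma$ is Lipschitz. It\^o's isometry therefore gives
\[
\|Z_r-Z_s\|_2\le C_0S(r-s)^{1/2},\qquad s\le r\le t,
\]
where $C_0$ depends only on the known parameters. Take $\tau_0=(2C_0)^{-2}$. Then
$S\le\|g\|_\infty+\|Z_s\|_2+S/2$, and \eqref{incr} follows with $M_0=2C_0$.\qed

\subsubsection{Proof of Lemma \ref{JtoG}}
Assume $\mathrm J(\tau,M)$. In this proof $C$ may also depend on $M$, but not on
$\tau$. We always have $0<h=t-s\le\tau\le1$, and we write $X_r=X^{s,x}_r$.

\medskip
\noindent\textbf{Step 1: variances.}
Let $f\in\cC$ and $u(r,\cdot)=P_{r,t}f$. By It\^o's formula,
$f(X_t)-u(s,x)=\int_s^t(D_1u\,\sigma)(r,X_r)\dd W_r$. So \textbf{(H2)} gives
\begin{equation}\label{energy}
\Lambda^{-1}\int_s^t\|D_1u(r,X_r)\|_2^2\dd r\le\Var f(X_t)
\le\Lambda\int_s^t\|D_1u(r,X_r)\|_2^2\dd r .
\end{equation}
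When $f$ is a coordinate function, \eqref{chain} gives $|Du|\le1+M$. Hence
$\|X_t-\E X_t\|_2\le Ch^{1/2}$. If $\phi$ has modulus $K\omega$, Jensen's
inequality then yields
\begin{equation}\label{osc}
\|\phi(X_t)-\E\phi(X_t)\|_2\le2\|\phi(X_t)-\phi(\E X_t)\|_2\le CKh^\gamma .
\end{equation}

\medskip
\noindent\textbf{Step 2: the lower left block of the Jacobian.}
We show that
\begin{equation}\label{block}
\|J^{21}_{s,t}(x)-\Gamma_{s,t}\|_2\le Ch^{1+\gamma},\qquad\text{where}\quad
\Gamma_{s,t}=\E\int_s^tD_1F_2(r,X_r)\dd r .
\end{equation}
Put
\[
R_{s,t}(x)=J^{21}_{s,t}(x)-\int_s^tD_1F_2(r,X^{s,x}_r)\dd r,\qquad
\psi(h)=C_2+\frac1h\sup_{t-s=h,\ x}\|R_{s,t}(x)\|_2 .
\]
Then $\|J^{21}_{s,t}(x)\|_2\le h\psi(h)$. The linearized equation gives
\[
R_{s,t}(x)=\int_s^t\big[D_1F_2(r,X_r)(J^{11}_{s,r}-\Id)
+D_2F_2(r,X_r)J^{21}_{s,r}\big]\dd r .
\]
Its $L^2$ norm is at most $2\|DF_2\|_\infty Mh^{3/2}$. So $\psi$ is finite, and
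$\psi(h)\to C_2$ as $h\to0$.

Let $c$ be the midpoint of $[s,t]$. By \eqref{cocycle},
\[
R_{s,t}=R_{s,c}+R_{c,t}+J^{21}_{c,t}\,(J^{11}_{s,c}-\Id)
+(J^{22}_{c,t}-\Id)\,J^{21}_{s,c},
\]
where the terms indexed by $c,t$ are evaluated at $X_c$ and the others at $x$. By
\eqref{indep},
\[
\|R_{s,t}(x)\|_2\le h\big(\psi(h/2)-C_2\big)+Mh^{3/2}\psi(h/2).
\]
Thus $\psi(h)\le(1+Mh^{1/2})\psi(h/2)$. Lemma \ref{prod} gives
$\psi(h)\le C_2+Ch^{1/2}$, that is, $\|R_{s,t}(x)\|_2\le Ch^{3/2}$. To obtain
\eqref{block}, apply \eqref{osc} to $\phi=D_1F_2(r,\cdot)$ at each time
$r\in(s,t]$ and integrate in $r$.

\medskip
\noindent\textbf{Step 3: two pointwise inequalities.}
Fix $t$ and $f\in\cC$, and let $u(r,\cdot)=P_{r,t}f$. Put
\[
p_r=D_1u(r,X_r),\quad q_r=D_2u(r,X_r),\quad
Q(r)=\|D_2u(r,\cdot)\|_\infty,\quad V^2=\Var f(X_t).
\]
Thus $(p_s,q_s)=Du(s,x)$. We claim that
\begin{align}
|p_s|+h|q_s|&\le Ch^{-1/2}V+Ch^{1+\gamma}\sup_{s\le r\le s+h/2}Q(r),\label{A}\\
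|q_s|&\le CV+(1+Mh^{1/2})\sup_{s+h/2\le r\le t}Q(r).\label{B}
\end{align}
For $r\in[s,t]$, the chain rule \eqref{chain} reads
\[
p_s=\E\big[p_rJ^{11}_{s,r}+q_rJ^{21}_{s,r}\big],\qquad
q_s=\E\big[p_rJ^{12}_{s,r}+q_rJ^{22}_{s,r}\big].
\]
The second identity and $\mathrm J(\tau,M)$ give
\begin{equation}\label{q}
|q_s-\E q_r|\le Mh^{1/2}\big(\|p_r\|_2+Q(r)\big).
\end{equation}
The first identity and \eqref{block} give
$|p_s-(\E q_r)\Gamma_{s,r}|\le C\|p_r\|_2+Ch^{1+\gamma}Q(r)$. Since
$|\Gamma_{s,r}|\le C_2h$, combining this with \eqref{q} yields
\begin{equation}\label{p}
|p_s-q_s\Gamma_{s,r}|\le C\|p_r\|_2+Ch^{1+\gamma}Q(r).
\end{equation}

Call $r$ \emph{good} if $\|p_r\|_2\le(6\Lambda/h)^{1/2}V$. By \eqref{energy},
every subinterval of $[s,t]$ of length $h/6$ contains a good time. Using \eqref{q}
at a good time in $[s+h/2,t]$ proves \eqref{B}.

Next choose good times $r_1\in[s,s+h/6]$ and $r_2\in[s+h/3,s+h/2]$. Subtracting
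the two instances of \eqref{p} bounds $|q_s(\Gamma_{s,r_2}-\Gamma_{s,r_1})|$ by the
right-hand side of \eqref{A}. Because $\cE$ is closed and convex,
\[
\Gamma_{s,r_2}-\Gamma_{s,r_1}=\E\int_{r_1}^{r_2}D_1F_2(r,X_r)\dd r
\in(r_2-r_1)\,\cE .
\]
Since $r_2-r_1\ge h/6$, \eqref{inv} gives the bound on $h|q_s|$ in \eqref{A}. The
bound on $|p_s|$ then follows from \eqref{p} at $r=r_1$.

\medskip
\noindent\textbf{Step 4: two bounds on $D_2P_{s,t}f$.}
Let $f\in\cC$. We show that, if $\tau_1$ is small enough and $\tau\le\tau_1$, then
\begin{align}
Q(s)&\le Ch^{-3/2}\|f\|_\infty&&\text{if $f$ is bounded,}\label{bdd}\\
Q(s)&\le C\big(K+\|D_2f\|_\infty\big)&&\text{if $f$ has modulus $K\omega$.}\label{lip}
\end{align}

For \eqref{bdd}, let $N=\sup_{0\le t-r\le\tau}(t-r)^{3/2}Q(r)$, which is finite by
(F2). We have $V\le\|f\|_\infty$, and $Q(r)\le(2/h)^{3/2}N$ for
$s\le r\le s+h/2$. Multiplying \eqref{A} by $h^{1/2}$ and taking the supremum over
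$s$ and $x$, we get
\[
N\le C\|f\|_\infty+C\tau^\gamma N .
\]
Choosing $\tau_1$ so that $C\tau_1^\gamma\le1/2$ proves \eqref{bdd}.

For \eqref{lip}, let $\psi(h)=K+\sup_{0\le t-r\le h}Q(r)$. By \eqref{osc},
$V\le CKh^\gamma$. Applying \eqref{B} at every starting time within $h$ of $t$
gives $\psi(h)\le(1+Ch^\gamma)\psi(h/2)$. Since $Df$ is bounded, \eqref{q} with
$r=t$ shows that $\limsup_{h\to0}\psi(h)\le K+\|D_2f\|_\infty$. Lemma \ref{prod}
proves \eqref{lip}.

\medskip
\noindent\textbf{Step 5: interpolation.}
Let $f$ be a coordinate of $F(t,\cdot)$. Let $f_\delta$ be its mollification in
the variable $x_2$ alone, at the scale $\delta=h^{3/2}\le1$. Both $f$ and
$f_\delta$ belong to $\cC$ and have modulus $C\omega$. By \textbf{(H1)},
\[
\|f-f_\delta\|_\infty\le C\delta^\beta,\qquad
\|D_2f_\delta\|_\infty\le C\delta^{\beta-1}.
\]
Apply \eqref{bdd} to $f-f_\delta$ and \eqref{lip} to $f_\delta$. This gives
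\[
\|D_2P_{s,t}f\|_\infty\le C\big(h^{-3/2}\delta^\beta+\delta^{\beta-1}\big)
\le Ch^{3(\beta-1)/2}\le Ch^{\gamma-1/2},
\]
where the last inequality holds because $2\gamma\le3\beta-2$.

This bound is valid for every $s$ with $0<t-s\le\tau$, so the supremum in
\eqref{A} is at most $Ch^{\gamma-1/2}$. Also $V\le Ch^\gamma$ by \eqref{osc}.
Therefore \eqref{A} gives $\|D_1P_{s,t}f\|_\infty\le Ch^{\gamma-1/2}$. Summing over
the coordinates of $F$ completes the proof of Lemma \ref{JtoG}.\qed

\end{document}
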